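# Spectra of particles in high-mass diffraction dissociation: exact cut-pomeron weights and unitarity bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the distribution in the number $n$ of cut pomerons inside a diffractive system of mass $M$ from the eikonalized triple-pomeron diagram, and with it the spectra of the Quark-Gluon String Model. Treating this system as an inelastic collision at energy $M$ is shown to overestimate $n$ at every energy and mass. That prescription gives $\langle n\rangle\sim M^{2\Delta}/\ln^2M$, whereas the mean that follows from the diagram is bounded uniformly in $s$ and $M$. The limiting distributions are found in closed form. The rapidity plateau saturates and Feynman scaling holds. For parton cascades with any number of splittings we prove a sharp unitarity bound on the distribution in $n$, which contains the Pumplin bound as a special case.

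## 1 Introduction

Most hadrons in high-energy collisions come from soft processes, where perturbative QCD does not apply. In the Quark-Gluon String Model (QGSM) [1] and the Dual Parton Model [2] each cut pomeron produces two chains of particles. The spectra are then fixed by the fragmentation of the chains and by the cross-sections $\sigma_n$ for cutting $n$ pomerons.

In Ref. [3] single diffraction was described by triple-reggeon diagrams with eikonalized legs and eikonal screening. Kaidalov and Poghosyan [4] combined this model with QGSM and described the UA4 and UA5 pseudorapidity distributions. Their $\sigma_n$ were those of an isolated inelastic $q\bar q$–$p$ collision at energy $M$. A similar identification is still used as a reference in LHC analyses [5].

The survival of the gap is known to favour peripheral collisions. Khoze, Martin and Ryskin [6] weighted a Poisson distribution of cut pomerons with the diffractive profile of their model and found numerically a reduced multiplicity. Diffractive final states are also generated numerically from resummed enhanced diagrams [7] and from dipole cascades [8]. Analytic results exist for the cross-section summed over $n$: its asymptotics [9], its form for fan diagrams [10, 11], and the Pumplin bound [12]. To our knowledge, neither the high-energy form of the distribution in $n$ nor a bound on it has been obtained.

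In this article we obtain both. Sections 2–4 treat the model of Refs. [3, 4], with no new parameters. Section 5 treats cascades to all orders in pomeron splitting.

## 2 Single-diffraction cross-section with $n$ cut pomerons

The triple-pomeron term of Refs. [3, 4] is $d\sigma/d\zeta=\frac12G_{PPP}\,I[1-e^{-u/2}]$, where for any function $A$

$$
I[A]=\int d^2b_1\,d^2b_2\;A(u)\,(1-e^{-\omega})^2\,e^{-U}. \tag{1}
$$

Here $\xi=\ln(s/s_0)$, $\zeta=\ln(M^2/s_0)$, and $\zeta_2=\xi-\zeta$ is the size of the gap. The functions $u$, $\omega$ and $U$ describe the cut leg, the gap legs and the screening:

$$
u=u_0e^{-b_1^2/4\lambda},\qquad \omega=\omega_0e^{-b_2^2/4\lambda_2},\qquad U=U_0e^{-(\mathbf b_1+\mathbf b_2)^2/4\ell},
$$
$$
u_0=\frac{2g_0}{\lambda}e^{\Delta\zeta},\qquad \omega_0=\frac{g_0}{\lambda_2}e^{\Delta\zeta_2},\qquad U_0=\frac{2g_1}{\ell}e^{\Delta\xi},
$$
$$
\lambda=R_0^2+\alpha'\zeta,\qquad \lambda_2=R_0^2+\alpha'\zeta_2,\qquad \ell=R_1^2+\alpha'\xi .
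$$

The fitted values are $\Delta=0.117$ and, in GeV$^{-2}$, $\alpha'=0.25$, $g_0=1.16$, $g_1=1.87$, $R_0^2=1.9$, $R_1^2=2.8$, with $s_0=1$ GeV$^2$. The proofs use only $\Delta,\alpha'>0$ and $R_0^2\le R_1^2\le2R_0^2$.

We apply the AGK rules [13] to the cut leg. Cutting $n\ge1$ of its pomerons and leaving $j$ uncut gives $u^n(-u)^j/(n!\,j!)$. The screening pomerons and the gap legs must stay uncut, so their factors do not change. Summation over $j$ gives

$$
\frac{d\sigma_n}{d\zeta}=\frac{G_{PPP}}4\,I\!\left[\frac{u^ne^{-u}}{n!}\right]. \tag{2}
$$

This is the analogue of the weighted Poisson formula of Ref. [6]. The cut with $n=0$ contributes $(1-e^{-u/2})^2$ and has a second gap. With it, the cuts add up to $d\sigma/d\zeta$. As in Ref. [4], we consider the events with $n\ge1$, for which

$$
P_n=\frac{I[u^ne^{-u}/n!]}{I[1-e^{-u}]},\qquad \langle n\rangle=\frac{I[u]}{I[1-e^{-u}]}. \tag{3}
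$$

An isolated collision corresponds to omitting $e^{-U}$. Since $d^2b_1=4\pi\lambda\,du/u$, it gives

$$
P_n^{(0)}=\frac{\gamma(n,u_0)}{n!\,{\rm Ein}\,u_0},\qquad
\langle n\rangle^{(0)}=\frac{u_0}{{\rm Ein}\,u_0}\sim\frac{M^{2\Delta}}{\ln^2M}, \tag{4}
$$

where $\gamma$ is the lower incomplete gamma function and ${\rm Ein}\,u_0=\int_0^{u_0}(1-e^{-u})\,du/u$.

Our first result is that, for all $s$ and $M$,

$$
P_{n+1}/P^{(0)}_{n+1}<P_n/P_n^{(0)}. \tag{5}
$$

Consequently the prescription (4) overestimates the average of every increasing function of $n$.

To prove (5), write the integral over $\mathbf b_2$ in (1) as

$$
W(b_1)={\rm const}-\int d^2b_2\,(1-e^{-\omega})^2\,(1-e^{-U}).
$$

Both factors are positive and strictly decreasing radial functions, centred a distance $b_1$ apart. Each is a superposition of uniform discs of all radii with positive weights. The overlap of two discs does not increase with their separation, and it decreases strictly while their boundaries cross. Thus $W$ increases strictly with $b_1$, and so decreases strictly with $u$.

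Up to a factor independent of $n$, the ratio $P_n/P_n^{(0)}$ equals the average $\langle W\rangle_n$ with weight $u^{n-1}e^{-u}$ on $(0,u_0)$. Since $u$ and $W$ have negative covariance, $\langle W\rangle_{n+1}=\langle uW\rangle_n/\langle u\rangle_n<\langle W\rangle_n$. This is (5).

## 3 High-mass limit

Let $\mu=\sqrt{\Delta/\alpha'}$, and let $\theta$ be the angle between $\mathbf b_1$ and $\mathbf b_2$. All functions $A$ used in this section satisfy $0\le A(u)\le u$.

Consider first $M\to\infty$ at fixed $M^2/s$. Then $P_n$ and $\langle n\rangle$ have the limits

$$
P_n^\infty=\frac1n\,\frac{\overline{\left(\frac{r}{1+r}\right)^n}}{\overline{\ln(1+r)}},\qquad
\langle n\rangle_\infty=\frac{\overline{r}}{\overline{\ln(1+r)}}<\infty . \tag{6}
$$

The bar denotes the average over $\mathbf b_2$ with weight $(1-e^{-\omega})^2$, and

$$
r=\frac{e^{\mu b_2\cos\theta}}K,\qquad K=\frac{g_1}{g_0}\,e^{\mu^2(R_1^2-R_0^2)}\left(\frac s{M^2}\right)^{2\Delta}.
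$$

To derive this we start from the exact relation

$$
\frac Uu=\frac{g_1\lambda}{g_0\ell}\exp\left\{\Delta\zeta_2+\frac{(\ell-\lambda)b_1^2}{4\lambda\ell}-\frac{b_1b_2\cos\theta}{2\ell}-\frac{b_2^2}{4\ell}\right\}. \tag{7}
$$

At fixed $u$ we have $b_1/2\lambda=[\ln(u_0/u)/\lambda]^{1/2}\to\mu$, while $\ell-\lambda=R_1^2-R_0^2+\alpha'\zeta_2$ stays fixed. Hence $U\to u/r$. The integral over $u$ becomes

$$
\int_0^\infty\frac{du}u\,\frac{u^n}{n!}\,e^{-u-u/r}=\frac1n\left(\frac r{1+r}\right)^n .
$$

For $A=u$ and $A=1-e^{-u}$ it gives $r$ and $\ln(1+r)$ respectively. This yields (6).

The limit may be taken under the integral. In the measure $du\,d^2b_2$ the integrand is at most $\omega_0^2e^{-b_2^2/2\lambda_2}e^{-U}$, which is integrable over $u\le1$ without the last factor. For $u\ge1$ and large $\zeta$ we have $b_1/2\ell\le2\mu$. Since $\ell\ge\lambda,\lambda_2$, Eq. (7) then gives

$$
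U\ge c\,u\exp(-2\mu b_2-b_2^2/4\lambda_2)
$$

with a constant $c>0$. The resulting majorant is integrable over $u$ and $\mathbf b_2$. The same argument applies if $\zeta_2$ tends to a finite limit instead of being fixed.

Now let both $\zeta$ and $\zeta_2$ tend to infinity, in any ratio. We show that a single cut pomeron dominates, with the corrections

$$
\langle n\rangle-1\simeq P_2\simeq\frac\varepsilon2\ln\Lambda,\qquad
P_n\simeq\frac{\varepsilon}{n(n-1)(n-2)}\quad(\text{fixed } n\ge3). \tag{8}
$$

The sign $\simeq$ means that the ratio tends to one, and

$$
\varepsilon=\frac1{2\sqrt2\,\ln2\;\Lambda},\qquad
\Lambda\simeq\frac{g_1\alpha'}{g_0^2}\,e^{-\mu^2(2R_0^2-R_1^2)}\,\frac{\zeta\zeta_2}{\xi}. \tag{9}
$$

The dependence on $n\ge3$ contains no parameter. A related law, $1/[k(k-1)]$, was found in Ref. [14] for a different quantity, the number of dipoles that interact with a nucleus.

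We use the opacities as integration variables, as was done for the total rate in Ref. [9]. Put $L=\lambda+\lambda_2\ge\ell$ and $h=\lambda\lambda_2/L$, so that $h\to\infty$. The identity

$$
\frac{(\mathbf b_1+\mathbf b_2)^2}{4L}=\frac{b_1^2}{4\lambda}+\frac{b_2^2}{4\lambda_2}-q,\qquad
q=\frac h4\left(\frac{b_1}\lambda-\frac{b_2}{\lambda_2}\right)^2+h\,\frac{b_1b_2}{\lambda\lambda_2}\sin^2\frac\theta2,
$$

gives exactly

$$
U=(\Lambda u\omega e^q)^{L/\ell},\qquad \Lambda\equiv\frac{U_0^{\ell/L}}{u_0\omega_0}.
$$

Since $L-\ell=2R_0^2-R_1^2$, this $\Lambda$ obeys (9) and is asymptotically proportional to $h$. Up to the common factor $(4\pi)^2\lambda\lambda_2$, the integral (1) is

$$
J[A]=\int_0^{u_0}\frac{du}uA(u)\int_0^{\omega_0}\frac{d\omega}\omega(1-e^{-\omega})^2\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{-U}.
$$

Because $L/\ell\ge1$, we have $e^{-U}\le e\cdot\exp(-\Lambda u\omega e^q)$. The region $u>\sqrt{u_0}$ therefore contributes at most $e\Lambda^{-2}u_0^{-1/2}$, and the region $\omega>\sqrt{\omega_0}$ at most $e\Lambda^{-1}\omega_0^{-1/2}$. Both are exponentially small in $h$, and we drop them.

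In the remaining region $b_1/\lambda$ and $b_2/\lambda_2$ exceed $\mu$ for large $h$. With $t=\theta\sqrt h$ and $v=\Lambda u\omega$ this gives the majorant

$$
e^{-U}\le e\cdot\exp\left(-v\,e^{\mu^2t^2/\pi^2}\right). \tag{10}
$$

If $|\ln u|$ and $|\ln\omega|$ are $O(\ln h)$, then $b_1/\lambda=2\mu+O(\ln\lambda/\lambda)$, and likewise for $b_2/\lambda_2$. Since $h\le\lambda,\lambda_2$, the first term of $q$ tends to zero, and $U\to v\,e^{\mu^2t^2}$. We now apply dominated convergence to three cases.

(a) For $A=u$, replace $u$ by $v$ at fixed $\omega$. Then

$$
J[u]\simeq\frac1{\Lambda\sqrt h}\int_0^\infty\frac{(1-e^{-\omega})^2}{\omega^2}\,d\omega\int\frac{dt}{2\pi}\,e^{-\mu^2t^2}=\frac{\ln2}{\mu\Lambda\sqrt{\pi h}}. \tag{11}
$$

This has the energy dependence found in Ref. [9].

(b) For the other functions, replace $\omega$ by $v$ at fixed $u$. With $\varphi(\omega)=(1-e^{-\omega})/\omega\le\min(1,1/\omega)$,

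$$
J[A]\simeq\frac1{\Lambda^2\sqrt h}\int du\,\frac{A(u)}{u^3}\int\frac{dt}{2\pi}\int v\,dv\;\varphi^2\!\left(\frac v{\Lambda u}\right)e^{-U}. \tag{12}
$$

The two inner integrals are bounded by (10) and tend to $1/(2\mu\sqrt{2\pi})$. For $A=u^ne^{-u}/n!$ with $n\ge3$, the outer integral is $(n-3)!/n!$. Division by (11) gives $\varepsilon/[n(n-1)(n-2)]$.

(c) For $A=u^2e^{-u}/2$ and for $A=u-1+e^{-u}$, put $u=\Lambda^{-\tau}$ in (12). Then $du\,A/u^3$ becomes $\ln\Lambda\,d\tau\,A/u^2$. The product $\varphi^2A/u^2$ tends to $1/2$ for $0<\tau<1$, and to zero for $\tau<0$ or $\tau>1$. For $\Lambda\ge e$ it is bounded by $e^\tau$ when $\tau<0$, by $1/2$ when $0\le\tau\le1$, and by $e^{1-\tau}/v$ when $\tau>1$. Together with (10) this is an integrable majorant, so $J[A]/J[u]\simeq\frac12\varepsilon\ln\Lambda$.

Finally, (c) gives $J[1-e^{-u}]=J[u]-J[u-1+e^{-u}]\simeq J[u]$. Also $\langle n\rangle-1=J[u-1+e^{-u}]/J[1-e^{-u}]$. This completes the proof of (8).

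These results together imply

$$
\sup_{\zeta,\,\zeta_2\ge0}\langle n\rangle<\infty . \tag{13}
$$

Indeed, any sequence of points $(\zeta,\zeta_2)$ has a subsequence of one of three kinds:

- $\zeta$ is bounded, and $\langle n\rangle<\langle n\rangle^{(0)}$ is bounded by (4) and (5).
- $\zeta\to\infty$ while $\zeta_2$ converges, and (6) applies.
- Both tend to infinity, and $\langle n\rangle\to1$ by (8).

Secondary reggeons in the gap legs only change the weight $(1-e^{-\omega})^2$ into $\sum_{ij}G_{ijP}\Gamma^i\Gamma^j/G_{PPP}$, in the notation of Ref. [4]. Equations (2) and (6) hold with this weight, since the proof of (6) needs only a Gaussian decrease. Equation (5) holds whenever the weight decreases with $b_2$. A secondary reggeon in the cut leg is suppressed by a power of $M$.

## 4 QGSM

The spectrum of hadrons $H$ per event is

$$
\frac{dN}{dy}=\sum_nP_nf_n,\qquad
f_n=a^H\sum_{c=1}^{2n}F^{(n)}_{c+}(x_+)\,F^{(n)}_{c-}(x_-), \tag{14}
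$$
$$
F^{(n)}(x)=\int_x^1dx'\,\psi(x',n)\,G^H(x/x').
$$

Here $c$ labels the chains, $a^H$ is the central density in one chain, and $x_\pm$ are light-cone fractions with $x_+x_-=m_T^2/M^2$. The structure functions $\psi$ of Ref. [4] are normalized densities proportional to $x^p(1-x)^{n+p'}$. We take the fragmentation functions $G^H$ to be bounded and continuous with $G^H(0)=1$, as for pions.

It follows that $f_n\le Cn$ with a constant $C$, and that $F^{(n)}(x)\to1$ as $x\to0$. At fixed $x>0$, $F^{(n)}(x)$ falls exponentially with $n$.

At fixed $M^2/s$ both $P_n$ and $\sum nP_n$ converge, by (6). Scheffé's lemma then gives $\sum n|P_n-P_n^\infty|\to0$, so the limit can be taken term by term in (14). In the central region and in the fragmentation region of the proton, respectively,

$$
\frac{dN}{dy}\to2a^H\langle n\rangle_\infty,\qquad
\frac{dN}{dy}\to a^H\sum_nP_n^\infty\sum_{c=1}^{2n}F_{c+}^{(n)}(x_+). \tag{15}
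$$

Thus the plateau has a finite limit. The fragmentation spectrum tends to a non-zero function of $x_+$ and $M^2/s$, which is Feynman scaling.

The prescription (4) behaves differently in both regions. Its number of chains grows as a power of $M$. Moreover $P^{(0)}_n\le1/(n\,{\rm Ein}\,u_0)$, so its spectrum at any fixed $x_+>0$ vanishes as $O(1/\ln M)$.

When the gap is also large, (8) gives

$$
\sup_y\left|\frac{dN}{dy}-f_1\right|\le C\sum_{n\ge2}nP_n\le2C(\langle n\rangle-1)=O\!\left(\frac{\ln\Lambda}\Lambda\right). \tag{16}
$$

The whole spectrum then becomes that of two chains.

## 5 Enhanced diagrams

Equation (1) is of first order in $G_{PPP}$. We now show that unitarity also suppresses large $n$ when pomerons split any number of times.

We use the parton picture of diffraction [15], in which parton configurations are eigenstates of scattering. We work at fixed impact parameter $b$, in the frame at the boundary of the required gap. Let $y$ be any rapidity between the dissociating hadron and this boundary. The assumptions are the following.

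1. The cascade down to $y$ is arbitrary. It produces a configuration $\mathcal C$ with finitely many partons at $y$.
2. Given $\mathcal C$, these partons develop independent showers $\tau_i$ between $y$ and the boundary.
3. On a state $\beta$ of the other hadron, the eigenvalue of the $S$-matrix is $\mathcal S_\beta=\prod_iS_i(\tau_i;\mathcal C,\beta)$ with $0\le S_i\le1$. The distribution of $\beta$ is arbitrary.

These conditions cover all fan diagrams [10, 11] with any transverse dynamics. They also cover the loops formed when two branching cascades collide, as in the dipole model [16]. They exclude the fusion of different showers between $y$ and the boundary. The vertex of Section 2 is of this fusing type, so the two treatments are complementary.

States of the dissociating hadron are functions of $(\mathcal C,\tau)$. Their scalar product is the average over the cascade, and the incoming state is the constant $1$. Since the other hadron stays intact, the outgoing state is $\mathcal S=\langle\mathcal S_\beta\rangle_\beta$. Its full average $S(b)$ is the elastic $S$-matrix element.

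Let $E_i$ be the average over $\tau_i$. It projects on the states in which shower $i$ has recombined into its parent, as in Ref. [8]. The complementary projector $1-E_i$ selects the states in which this shower is produced, so that a cut pomeron crosses $y$. These projectors commute, and the number of cut pomerons at $y$ is

$$
\hat n=\sum_i(1-E_i).
$$

We define $\sigma_n(b)$ as the squared norm of the component of $\mathcal S$ with $\hat n=n$. Mathematically this is the Hoeffding decomposition [17].

Let $m_i$ and $v_i$ be the mean and variance of $S_i$ over $\tau_i$. For a single $\beta$,

$$
(\mathcal S_\beta,z^{\hat n}\mathcal S_\beta)=\Big\langle\prod_i(m_i^2+zv_i)\Big\rangle_{\mathcal C}. \tag{17}
$$

This agrees with the AGK rules for fans. The variance $v_i$ is the diffractive cut of the $i$-th fan with particle production. The term $m_i^2=1-2(1-m_i)+(1-m_i)^2$ collects its absence, its absorptive contribution and its elastic cut.

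The result of this section is that

$$
\sum_{n\ge1}z^n\sigma_n(b)\le S^{2-z}-S^2\quad(1\le z\le2),\qquad
\sum_{n\ge1}n\,\sigma_n(b)\le S\ln\frac1S . \tag{18}
$$

At $z=1$ the first inequality is the Pumplin bound [12].

For the proof, note that $0\le S_i\le1$ implies $v_i\le m_i(1-m_i)$. The convex function $m^{1-z}$ lies above its tangent at $m=1$, so

$$
m_i^2+zv_i\le m_i\,[1+(z-1)(1-m_i)]\le m_i^{2-z}.
$$

The quadratic form $(f,z^{\hat n}f)$ is positive and hence convex in $f$. The function $m^{2-z}$ is concave. With $m=\prod_im_i$, whose average is $S$, we obtain

$$
\sum_{n\ge0}z^n\sigma_n\le\big\langle(\mathcal S_\beta,z^{\hat n}\mathcal S_\beta)\big\rangle_\beta\le\langle m^{2-z}\rangle_{\mathcal C,\beta}\le S^{2-z}.
$$

The constant function has $\hat n=0$, so $\sigma_0\ge S^2$. This proves the first inequality.

For the second, at fixed $\mathcal C$ and $\beta$ the form $(\mathcal S_\beta,\hat n\mathcal S_\beta)$ equals

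$$
\sum_iv_i\prod_{j\ne i}(m_j^2+v_j)\le m\sum_i(1-m_i)\le m\ln\frac1m .
$$

This form is also positive, and $m\ln(1/m)$ is concave. The same two averaging steps complete the proof.

The bounds are sharp for every $0<S<1$. Take $N$ identical partons whose showers are transparent with probability $S^{1/N}$ and black otherwise. As $N\to\infty$, Eq. (17) tends to $S^{2-z}$ for all $z$, and

$$
\sigma_n\to S^2\,\frac{\ln^n(1/S)}{n!}.
$$

Both inequalities in (18) become equalities. The maximum of this $\sigma_n$ over $S$ behaves as $2^{-n}/\sqrt{2\pi n}$, so the base 2 below cannot be increased.

Integrating (18) over $b$ at $z=2$ gives

$$
\sum_{n\ge1}2^n\sigma_n\le\sigma_{\rm in},\qquad \sigma_{\rm in}=\int d^2b\,(1-S^2).
$$

Consider any class of diffractive events with $n\ge1$ whose selection commutes with $\hat n$, for example an interval of gap sizes. Let its cross-section be $\sigma_D$. Jensen's inequality gives

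$$
\langle n\rangle\le\log_2(\sigma_{\rm in}/\sigma_D). \tag{19}
$$

By the Froissart bound, $\langle n\rangle=O(\ln\ln s)$ unless $\sigma_D$ falls faster than every power of $\ln s$. The power growth in (4) would require $\sigma_D/\sigma_{\rm in}$ to fall faster than every power of $M$.

On the plateau each cut pomeron contributes the density $2a^H$. The second inequality in (18), with $S\ln(1/S)\le(1-S^2)/2$, then bounds the inclusive spectrum by the elastic amplitude alone:

$$
\frac{d\sigma_{SD}^H}{dy}\le2a^H\int d^2b\;S\ln\frac1S\le a^H\sigma_{\rm in}. \tag{20}
$$

For the Gaussian profile $S=e^{-U/2}$ the integral equals $4\pi\ell(1-e^{-U_0/2})$ and grows only as $\ln s$. The Pumplin limit for this profile is

$$
4\pi\ell\int_1^2\frac{dt}t\,(1-e^{-tU_0/2})\ge4\pi\ell\,\ln2\,(1-e^{-U_0/2}).
$$

If $\sigma_D$ is a fraction $\kappa$ of this limit, then $\langle n\rangle\le1/(\kappa\ln2)$ at all energies.

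## 6 Numerical results

The integrals (1) reduce to series. After expanding $(1-e^{-\omega})^2$, each term is a convolution of two Gaussians, and

$$
I[u^k]=(4\pi)^2\lambda\lambda_2\,\frac{u_0^k}k\,T_k,\qquad
T_k=\sum_{m\ge2}c_m\,\Phi\!\left(\frac{\ell}{\lambda/k+\lambda_2/m}\right). \tag{21}
$$

Here $c_m=(-\omega_0)^m(2^m-2)/(m\cdot m!)$, and $\Phi(\nu)=\nu U_0^{-\nu}\gamma(\nu,U_0)$ is the survival factor of a Gaussian profile [18]. Expanding $e^{-u}$ in (2) then gives every $\sigma_n$ as a convergent series.

Two moments suffice to bracket the mean. By (3), $1/\langle n\rangle$ is the average of the convex function $\varphi(u)$ with the integrand of $I[u]$ as weight. Jensen's inequality and the chord on $[0,u_0]$ give

$$
\left[1-\frac{u_*}{u_0}\big(1-\varphi(u_0)\big)\right]^{-1}\le\langle n\rangle\le\frac1{\varphi(u_*)},\qquad
u_*=\frac{u_0T_2}{2T_1}. \tag{22}
$$

Similarly, the convexity of $\ln(1+r)/r$ gives $\langle n\rangle_\infty\le r_*/\ln(1+r_*)$. Here $r_*=\overline{r^2}/\overline r$ and

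$$
\overline{r^k}=K^{-k}\,\frac{\sum_mc_m\,e^{k^2\mu^2\lambda_2/m}}{\sum_mc_m}.
$$

The table gives these formulas, evaluated by hand, for the triple-pomeron term at $M^2/s=0.01$. At this gap $\lambda_2=3.051$ GeV$^{-2}$, $\omega_0=0.652$, $K=7.22$ and $r_*=1.39$.

| $\sqrt s$ | $u_0$ | $U_0$ | $T_1/\omega_0^2$ | $T_2/\omega_0^2$ | $u_*$ | $\langle n\rangle$ | $\langle n\rangle^{(0)}$ |
|---|---|---|---|---|---|---|---|
| 546 GeV | 1.517 | 2.746 | 0.1094 | 0.0794 | 0.550 | 1.21–1.31 | 1.390 |
| 13 TeV | 2.264 | 4.554 | 0.0691 | 0.0382 | 0.626 | 1.20–1.35 | 1.585 |
| $\infty$ | – | – | – | – | – | $<1.60$ | $\infty$ |

The prescription (4) is too high by at least 6% at 546 GeV and by at least 17% at 13 TeV. At 13 TeV it has almost reached the upper bound on the true value at infinite energy.

The law (8) is only asymptotic, since $\Lambda\approx2.6$ in the second row. The bound (19) also restricts the growth with energy rather than present data: for $\sigma_{\rm in}/\sigma_D=20$ it allows $\langle n\rangle\le4.3$. We have not repeated the comparison with the UA4 and UA5 distributions, which requires numerical integration of (14).

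## 7 Conclusion

The diagram that gives the single-diffractive cross-section also fixes the number of strings in the diffractive system. This number is smaller than in an inelastic collision at energy $M$, and its mean is bounded at all energies and masses. At fixed gap the spectra approach the scaling forms (15), and at large gap they approach the spectrum of two chains. For cascades with independent showers, the bounds (18)–(20) limit the multiplicity to all orders in pomeron splitting. A treatment of splitting and fusion together to all orders remains open.

With a tagged proton, the saturation can be tested by comparing the central density at the same $M^2/s$ and different energies.
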